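\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\sH{\mathsf{H}}
\def\e{\varepsilon}
\def\k{\kappa}
\def\ks{\kappa^{\sharp}}
\def\kf{\kappa^{\flat}}
\newcommand{\les}{\lesssim}

\begin{document}

\title{A phase transition in the fluctuations of the\\ hyperbolic Anderson model with L\'evy colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the hyperbolic Anderson model on $\bR^d$, $d\geq1$, driven by a finite-variance L\'evy colored noise with spatial covariance $|x|^{-\beta}$, $0<\beta<d$. For Gaussian noise, the solution theory requires Dalang's condition $\beta<2$. For L\'evy noise, under a moment condition on the small jumps, we prove that a solution with a moment of order larger than one exists if and only if $\beta<3$. We then show that its integral over a ball of radius $R$ is asymptotically Gaussian if and only if $\beta\leq 3d/(d+1)$. In dimension three the threshold is $9/4$. Above the threshold, the central limit theorem fails under every normalization, even if the jumps are bounded. The fluctuations then have size $R^{d(\beta-1)/2}\exp\{-\Theta(\sqrt{\log R\log\log R})\}$, and any non-degenerate limit law must be stable with index $2/(\beta-1)$. The proofs rest on mixed-norm estimates for the Poisson chaos kernels, obtained from a wave packet decomposition.
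\end{abstract}

\tableofcontents

\section{Introduction}

In dimension $d\geq2$, a wave equation driven by Gaussian space-time white noise has no random field solution. The usual remedy is to color the noise in space. Dalang \cite{dalang99} identified the amount of coloring that is needed, and Conus and Dalang \cite{CD08} extended the theory to $d\geq4$. For the Riesz covariance $|x|^{-\beta}$, Dalang's condition reads $\beta<2$.

Starting with the work of Huang, Nualart and Viitasaari \cite{HNV20} on the heat equation, much attention has been given to the integral of the solution over a large ball. For the wave equation with Gaussian Riesz noise, this integral has Gaussian fluctuations of order $R^{d-\beta/2}$. This was shown in \cite{DNZ20} for $d=1$, in \cite{BNZ} for $d=2$, and by Ebina \cite{ebina3,ebina4} for $d\geq3$.

For noises with jumps, Balan and Zheng \cite{BZ24} proved a central limit theorem (CLT) for the hyperbolic Anderson model (hAm) with L\'evy white noise in dimension one. The heat equation on the line was treated in \cite{BLW26,LW26}. Balan and Jim\'enez \cite{BJ25} developed a theory of equations with L\'evy colored noise, which covers the wave equation for $d\leq3$ under Dalang's condition. Balan and Stephenson \cite{BS26} asked whether the CLT holds for this noise, and gave a positive answer for (hAm) with $d=1$; see also \cite{BKS26}. In all these works, the solution has finite variance and the limit is the one found for Gaussian noise. Jim\'enez and Mian \cite{JM26} recently obtained a stable limit for the heat equation, with a noise of infinite variance and of vanishing strength.

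The present paper answers the question of \cite{BS26} for (hAm) with every Riesz kernel, in every dimension. The agreement with the Gaussian theory breaks down twice. The equation can be solved well beyond Dalang's condition. Inside this new range, the CLT persists up to a critical exponent and then fails.

\medskip

Let $\Pi$ be a Poisson random measure on $\bR_+\times\bR^d\times\bR_0$, where $\bR_0=\bR\setminus\{0\}$, with intensity $ds\,dy\,\nu(dz)$. Let $\widehat\Pi$ be its compensated version. We work with the completed filtration generated by $\Pi$, and we put
\[
L(ds,dy)=\int_{\bR_0}z\,\widehat\Pi(ds,dy,dz),\qquad m_p=\int_{\bR_0}|z|^p\nu(dz).
\]
Fix $\beta\in(0,d)$ and let $\theta=(d-\beta)/2$. Let $\k(x)=C_{d,\theta}|x|^{\theta-d}$ be the Riesz kernel with Fourier transform $\cF\k(\xi)=|\xi|^{-\theta}$. The L\'evy colored noise is $X_t(\varphi)=L(1_{[0,t]}\,\varphi*\k)$. Its spatial covariance is $m_2\,\k*\k$, a multiple of $|x|^{-\beta}$. (The parameter $\alpha$ of \cite{BS26} is $d-\beta$.) We study the equation
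\begin{equation}
\label{HAM}
\begin{cases}
\partial_t^2u(t,x)=\Delta u(t,x)+u(t,x)\dot X(t,x), & t>0,\ x\in\bR^d,\\
u(0,x)=1,\quad \partial_tu(0,x)=0, & x\in\bR^d.
\end{cases}
\end{equation}
Two exponents govern its behaviour:
\[
p_*=\frac{2}{\beta-1}\quad(p_*=\infty\mbox{ if }\beta\leq1),\qquad\qquad \beta_c=\frac{3d}{d+1}.
\]
We write $\bar p=\min(2,p_*)$. The following assumption is in force throughout.

\medskip

\noindent{\bf Assumption A.} $0<m_2<\infty$. If $2\leq\beta<3$, then also $m_{p_0}<\infty$ for some $p_0\in(1,p_*)$. If $\beta<2$, we set $p_0=2$.

\medskip

This holds, for instance, for every compound Poisson noise with finite variance.

The fundamental solution $G_t$ of the wave equation is the distribution with $\cF G_t(\xi)=\sin(t|\xi|)/|\xi|$. It is supported in $\{|x|\leq t\}$. For $p\in(1,2]$ with $m_p<\infty$, let $\cL^p$ be the space of sums $H_1+H_2$ of predictable processes such that
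\[
\bE\iint|H_1(s,y)|^p\,ds\,dy<\infty\quad\mbox{and}\quad\bE\Big(\iint|H_2(s,y)|^2ds\,dy\Big)^{p/2}<\infty .
\]
The It\^o integral with respect to $L$ maps $\cL^p$ continuously into $L^p(\Omega)$; see \eqref{BJ} below. Since $G_t$ is not a measure when $d\geq4$, we test the mild form of \eqref{HAM} against smooth functions.

\begin{definition}
\label{def-sol}
{\rm A predictable process $u$ is a {\em solution} of \eqref{HAM} if there is $p\in(1,2]$ with $m_p<\infty$ for which the following holds. For all $t>0$, we have $\sup_{s\leq t,\,x\in\bR^d}\bE|u(s,x)|^p<\infty$. For all $t>0$ and $\psi\in C_c^\infty(\bR^d)$, the process
\[
H(s,y)=1_{\{s<t\}}\int_{\bR^d}\k(x-y)\,u(s,x)\,(G_{t-s}*\psi)(x)\,dx
\]
belongs to $\cL^p$, and $\int(u(t,x)-1)\psi(x)\,dx=\iint H\,dL$ a.s.}
\end{definition}

Two solutions are identified if for each $t$ they agree $\bP\otimes dx$-a.e. With $B_R=\{|x|<R\}$, the object of interest is
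\[
F_R(t)=\int_{B_R}\big(u(t,x)-1\big)dx.
\]

\begin{theorem}[Existence and critical moment]
\label{exist-th}
a) If $\beta<3$, then \eqref{HAM} has a unique solution $u$. For $p\in[p_0,2]$ with $p<p_*$, it is the limit in $L^p(\Omega)$, uniformly on $[0,T]\times\bR^d$, of the solutions obtained by mollifying the noise in space.

b) If $2<\beta<3$, then for any $t,R,q>0$, we have $\bE|F_R(t)|^q<\infty$ if and only if $q\leq p_*$.

c) If $\beta\geq3$, then \eqref{HAM} has no solution.
\end{theorem}

\begin{theorem}[Gaussian fluctuations]
\label{CLT-th}
Assume that $\beta\leq\beta_c$.

a) The process $F_R$ has a continuous modification, and
\[
R^{-(d-\beta/2)}F_R(\cdot)\stackrel{d}{\to}\cG(\cdot)\quad\mbox{in $C[0,\infty)$ as $R\to\infty$},
\]
where $\cG$ is the centered Gaussian process with covariance
\[
K(t,t')=m_2\int_{B_1}\int_{B_1}(\k*\k)(x-x')\,dx\,dx'\int_0^{t\wedge t'}(t-s)(t'-s)\,ds.
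\]

b) Suppose also that $\beta<\beta_c$ and $m_3<\infty$, and let $t>0$. There are constants $s_R\sim R^{d-\beta/2}K(t,t)^{1/2}$ such that the Wasserstein distance between $F_R(t)/s_R$ and $N(0,1)$ is $O(R^{-\gamma})$ for every $\gamma<\frac12\min\{\beta,\,d-\beta,\,(d+1)(\beta_c-\beta)\}$.
\end{theorem}

For large $R$, we put $\Lambda(R)=\sqrt{\log R\,\log\log R}$.

\begin{theorem}[Non-Gaussian fluctuations]
\label{nonG-th}
Assume that $d\geq3$ and $\beta_c<\beta<3$, and let $t>0$.

a) There are constants $0<c<C<\infty$ such that, as $R\to\infty$,
\[
\bP\big(|F_R(t)|>R^{d/p_*}e^{-c\Lambda(R)}\big)\to0,\qquad
\sup_{x\in\bR}\bP\big(|F_R(t)-x|\leq R^{d/p_*}e^{-C\Lambda(R)}\big)\to0.
\]

b) Suppose that, for some constants $a_R>0$ and $c_R\in\bR$, the variable $(F_R(t)-c_R)/a_R$ converges in law to a non-degenerate limit as $R\to\infty$. Then this limit is stable with index $p_*\in(1,2)$.
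\end{theorem}

Together, these results show that {\em whenever the solution exists, $F_R(t)$ satisfies a CLT, under some centering and normalization, if and only if $\beta\leq3d/(d+1)$}. For $d\leq2$ this covers all Riesz kernels. For $d=3$ the solution exists for all Riesz kernels, and the threshold is $9/4$. For $d\geq3$ and $2<\beta\leq\beta_c$, the CLT holds although $F_R(t)$ has infinite variance.

The following heuristic explains the threshold. An atom of $\Pi$ emits a wave which is of size $N^{(\beta-1)/2}$ at distance $1/N$ from its light cone. Consider a chain of $n$ atoms, each within distance $1/N$ of the light cone of the previous one. Such chains have density $N^{-(n-1)}$, and each contributes about $N^{(n-1)(\beta-1)/2-\theta}$ to the integral of $u$. For large $n$, the best chain in $B_R$ thus contributes nearly $R^{d(\beta-1)/2}$. This exceeds the Gaussian scale $R^{d-\beta/2}$ exactly when $\beta>\beta_c$.

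The proofs cannot rely on the Malliavin--Stein method, since the variance is infinite for $\beta>2$. We split $\k$ into a singular part with compact support and a smooth tail. In each chaos kernel, the variables attached to the singular part are measured in $L^p$ and the others in $L^2$. The key estimate (Proposition \ref{key-prop}) bounds these mixed norms. The wave group loses derivatives on $L^p$, so we work in a wave packet space on which it is bounded. In this space, one scattering by the noise costs $\frac{\beta-1}{2}-\frac1p$ derivatives. Matching lower bounds come from testing the solution against a multiple integral concentrated on the chains described above.

Several ingredients come from earlier work. The use of moments of order $p<2$ for equations with Poisson noise goes back to Saint Loubert Bi\'e \cite{bie98}. Chong and Kevei \cite{CK23} found that long chains of atoms determine the tails for the heat equation with L\'evy white noise. Junk \cite{junk} related the fluctuation exponent of directed polymers outside the $L^2$ region to a critical moment. The wave packet decomposition is that of Seeger, Sogge and Stein \cite{SSS91}. Our norms are vector-valued versions of the Besov norms of Rozendaal and Schippa \cite{RS23}, which derive from Smith's Hardy space \cite{smith98}. Approximation by independent blocks is a standard device, used for instance in \cite{JM26}.

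\begin{remark}
{\rm a) Theorem \ref{nonG-th} identifies the size of the fluctuations and the only possible limit law. We do not prove that a stable limit exists; this remains open.

b) For $d=1$, Theorem \ref{CLT-th}.a) gives the Riesz case of the functional CLT of \cite{BS26} under the sole condition $m_2<\infty$. The rate in Theorem \ref{CLT-th}.b) is a by-product of the proof, and we do not claim that it is optimal.}
\end{remark}

Section \ref{sec-prelim} collects moment inequalities and introduces the wave packet norms. The upper bounds are proved in Section \ref{sec-upper} and the lower bounds in Section \ref{sec-lower}. The three theorems are deduced in Section \ref{sec-proofs}. Appendix \ref{appA} contains two facts about multiple Poisson integrals, and Appendix \ref{appB} recalls two classical estimates for the wave propagator.

As for notation, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $\langle g,\psi\rangle=\int g\psi\,dx$. A time horizon $T$ is fixed. The constants $c$, $C$ and those implicit in $\les$ may depend on $d,\beta,\nu,T$, but never on $n$ or $R$. We fix a radial function $\rho\in C_c^\infty(B_1)$ with $\rho\geq0$ and $\int\rho=1$, and we put $\rho_\e=\e^{-d}\rho(\cdot/\e)$. Given $\xi_1,\ldots,\xi_n\in\bR^d$, we always write $\eta_i=\xi_1+\cdots+\xi_i$.

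\section{Preliminaries}
\label{sec-prelim}

\subsection{Moment inequalities}

Let $\sH$ be a separable Hilbert space, $V$ an $\sH$-valued predictable process, and $p\in(1,2]$. The Burkholder--Davis--Gundy inequality gives (see \cite{MR14})
\begin{equation}
\label{BJ}
\bE\Big\|\iint V\,dL\Big\|_{\sH}^p\leq C\min\bigg\{m_p\,\bE\iint\|V\|_{\sH}^p\,ds\,dy,\ \ m_2^{p/2}\,\bE\Big(\iint\|V\|_{\sH}^2\,ds\,dy\Big)^{p/2}\bigg\},
\end{equation}
with a universal constant $C$.

For a square-integrable function $f(s_1,y_1,\ldots,s_n,y_n)$ supported in $\{s_1<\cdots<s_n\leq T\}$, let $J_n(f)$ be its iterated integral with respect to $L$. For $S\subset\{1,\ldots,n\}$, let $\|f\|_{p,S}$ be the following mixed norm: we first take the $L^2$ norm in the variables $(s_i,y_i)_{i\notin S}$, and then the $L^p$ norm in the variables $(s_i,y_i)_{i\in S}$.

\begin{lemma}
\label{mixed-lem}
If $\beta<3$, $p\in[p_0,2]$ and $f$ is $\sH$-valued, then $\|J_n(f)\|_{L^p(\Omega;\sH)}\leq C^n\|f\|_{p,S}$ for every $S$.
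\end{lemma}

\begin{proof}
We use induction on $n$, for all $\sH$ at once. If $n\in S$, apply the first bound in \eqref{BJ}, and then the induction hypothesis for fixed $(s_n,y_n)$. If $n\notin S$, the second bound in \eqref{BJ} gives $C\|J_{n-1}(f)\|_{L^p(\Omega;\sH')}$, where $f$ is now viewed as a function of the first $n-1$ variables with values in $\sH'=L^2(ds_n\,dy_n;\sH)$. The induction hypothesis applies to $\sH'$.
\end{proof}

We write $\widehat J_n(h)$ for the iterated integral of $h$ with respect to $\widehat\Pi$, over $\{s_1<\cdots<s_n\}$. Let $r\geq2$, and let $E$ be a set of finite intensity measure. For predictable $V$ vanishing outside $E$, Kunita's inequality \cite{MR14} and H\"older's inequality give $\bE|\int V\,d\widehat\Pi|^r\leq C\,\bE\int_E|V|^r$. By iteration,
\begin{equation}
\label{local-Lr}
\|\widehat J_n(h)\|_r\leq C^n\|h\|_{L^r}\qquad\mbox{if $h$ is supported in $E^n$},
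\end{equation}
where $C$ depends only on $r$ and on the measure of $E$.

\subsection{Wave packets}

Here and in Section \ref{sec-upper}, the letters $M,N,N'$ range over $1,2,4,\ldots$. Let $1=\sum_N\pi_N$ be a smooth radial partition of unity, with $\pi_1$ supported in $\{|\xi|\leq2\}$ and $\pi_N$ in $\{N/2\leq|\xi|\leq2N\}$ for $N\geq2$. Put $P_N=\pi_N(D)$.

For $N\geq2$, let $\Theta_N$ be a maximal $N^{-1/2}$-separated subset of the unit sphere. We split $\pi_N=\sum_{\omega\in\Theta_N}\chi_{N,\omega}$ as in Lemma \ref{SSS-lem}, with $\chi_{N,\omega}$ supported where $|\xi/|\xi|-\omega|\leq2N^{-1/2}$. The set $\Theta_1$ has one element, with multiplier $\pi_1$. Note that $\#\Theta_N\les N^{(d-1)/2}$.

Let $p\in(1,2]$. We consider $\sH$-valued functions $g$ on $\Xi\times\bR^d$, where $\Xi$ is a $\sigma$-finite measure space. Fourier multipliers act on the variable $x\in\bR^d$. Let $\|g\|$ be the norm in $L^p(\Xi\times\bR^d;\sH)$, and define
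\[
g_{N,\omega}=\chi_{N,\omega}(D)g,\qquad |g|_N=\Big(\sum_{\omega\in\Theta_N}\|g_{N,\omega}\|^p\Big)^{1/p},\qquad \|g\|_{(a)}=\Big(\sum_NN^{ap}|g|_N^p\Big)^{1/p}.
\]
The constants below do not depend on $\Xi$, $\sH$ or $p$. For any $E\subset\Theta_N$,
\begin{equation}
\label{interp}
\Big\|\sum_{\omega\in E}g_{N,\omega}\Big\|\les\Big(\sum_{\omega\in E}\|g_{N,\omega}\|^p\Big)^{1/p}\les(\#E)^{\frac2p-1}\|g\|.
\end{equation}
To see this, consider the maps $(g_\omega)_{\omega\in E}\mapsto\sum_\omega\tilde\chi_{N,\omega}(D)g_\omega$ and $g\mapsto(g_{N,\omega})_{\omega\in E}$, with $\tilde\chi_{N,\omega}$ as in Lemma \ref{SSS-lem}. For $p=1$, their norms are $O(1)$ and $O(\#E)$ by that lemma. For $p=2$, both norms are $O(1)$ by Plancherel's theorem. Interpolation gives \eqref{interp}. In particular,
\begin{equation}
\label{embed}
\|P_Ng\|\les|g|_N\les N^{\sigma}\|g\|,\qquad\mbox{where}\quad\sigma=(d-1)\Big(\frac1p-\frac12\Big).
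\end{equation}
Lemma \ref{SSS-lem} also gives
\begin{equation}
\label{prop-G}
\|(\partial_\tau^jG_\tau*g)_{N,\omega}\|\les N^{j-1}\|g_{N,\omega}\|\qquad\mbox{for $0\leq\tau\leq T$ and $j=0,1,2$}.
\end{equation}

\section{Upper bounds for the chaos kernels}
\label{sec-upper}

Throughout this section, $\beta<3$, $p\in[p_0,2]$ and $\vartheta\in(0,\theta]$. We put
\[
\lambda=\lambda(\vartheta,p)=\frac{d-1}{2}-\vartheta-\frac1p,\qquad\mbox{so that}\quad\lambda(\theta,p)=\frac{\beta-1}{2}-\frac1p.
\]
Thus $\lambda(\theta,p)\leq0$ if and only if $p\leq p_*$. Also, $1+\lambda\geq\frac12\min(\beta,1)>0$.

We measure kernels in the Sobolev space $H^m$ with $m=d+2$, or in the Besov norm
\[
\|k\|_{B^\vartheta}=\sup_MM^\vartheta\|P_Mk\|_{L^1}.
\]
We write $H^\infty=\bigcap_jH^j$. Fix a radial function $\chi\in C_c^\infty(B_1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/2}$, and let
\[
\ks=\chi\k,\qquad\kf=(1-\chi)\k.
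\]
Every derivative of $\kf$ is $O((1+|x|)^{-(d+\beta)/2})$, so $\kf\in H^\infty$. Moreover, $\|\ks\|_{B^\theta}<\infty$. Indeed, $\ks\in L^1$; for $M\geq2$, $\|P_M\k\|_{L^1}=CM^{-\theta}$ by scaling; and $\|P_M\kf\|_{L^1}\les M^{-d}$ because the derivatives of $\kf$ of order $d$ are integrable.

\subsection{Multiplication by a translated kernel}

\begin{lemma}
\label{mult-lem}
Let $k\in H^\infty$, and let $\cT g$ be the function $(y,x)\mapsto k(x-y)g(x)$.

a) Suppose that $-\vartheta<a<0$, and adjoin the variable $y$ to $\Xi$. Then
\[
\|\cT g\|_{(a-1-\lambda)}\les\|k\|_{B^\vartheta}\|g\|_{(a)}.
\]
The constant is uniform in $p$, and in $a$ in compact subsets of $(-\vartheta,0)$.

b) Suppose that $-\theta-1\leq a\leq0$, and view $\cT g$ as an $L^2(dy;\sH)$-valued function. Then
\[
\|\cT g\|_{(a)}\les\|k\|_{H^m}\|g\|_{(a)}.
\]
\end{lemma}

\begin{proof}
We may assume that the norm of $k$ is $1$. Let $k_M=P_Mk$, and define $\cT_M$ like $\cT$, with $k_M$ in place of $k$. Then $\|\cT_Mg\|=c_M\|g\|$, where
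\[
c_M=\|k_M\|_{L^p}\les M^{d-d/p-\vartheta}\ \mbox{ in case a)},\qquad c_M=\|k_M\|_{L^2}\les M^{-m}\ \mbox{ in case b)}.
\]
The first bound is Bernstein's inequality. Note that $\sigma+d-d/p-\vartheta=1+\lambda$, and that $\cT_M$ moves frequencies by at most $2M$. We estimate $|\cT_Mg|_N$ in two ranges of $M$.

\medskip

{\em Step 1. ($M\leq N/16$)} Let $\varrho=(M/N)^{1/2}$, and note that $\varrho\geq\max(M/N,N^{-1/2})$. Using a $\varrho$-net of the sphere, partition $\Theta_N$ into classes $E$ of diameter $O(\varrho)$, so that a cap of radius $\varrho$ meets $O(1)$ classes. Then $\#E\les M^{(d-1)/2}$.

For $\omega\in E$, we have $(\cT_Mg)_{N,\omega}=(\cT_Mg^E)_{N,\omega}$. Here $g^E$ is the sum of the $g_{N',\omega'}$ with $N/4\leq N'\leq4N$ and ${\rm dist}(\omega',E)\leq C\varrho$. Each pair $(N',\omega')$ occurs for $O(1)$ classes $E$. We apply the second inequality of \eqref{interp} to $\cT_Mg^E$ and the first one to $g^E$. This gives
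\begin{equation}
\label{step1}
|\cT_Mg|_N\les M^\sigma c_M\Big(\sum_E\|g^E\|^p\Big)^{1/p}\les M^\sigma c_M\sum_{N/4\leq N'\leq4N}|g|_{N'}.
\end{equation}

{\em Step 2. ($M>N/16$)} Only levels $N'\les M$ of $g$ contribute to $|\cT_Mg|_N$. If $M\geq16N$, only levels $M/4\leq N'\leq4M$ contribute. Let $I$ be the corresponding set of levels, and let $g^I=\sum_{N'\in I}P_{N'}g$.

In case a), let $\phi_N=N^d\phi(N\cdot)$, where $\phi$ is a Schwartz function with $\cF\phi=1$ on $B_2$. For fixed $x$, the function
\[
y\mapsto(\phi_N*\cT_Mg^I)(y,x)=\int k_M(x'-y)\,\phi_N(x-x')g^I(x')\,dx'
\]
is a convolution with the reflection of $k_M$. We apply Young's inequality in $y$ and then integrate in $x$, and obtain $\|\phi_N*\cT_Mg^I\|\leq\|k_M\|_{L^1}\|\phi_N\|_{L^p}\|g^I\|$. Hence, by \eqref{embed},
\begin{equation}
\label{step2}
|\cT_Mg|_N\les N^{\sigma+d-d/p}M^{-\vartheta}\|g^I\|\les N^{1+\lambda}(N/M)^\vartheta\sum_{N'\in I}|g|_{N'}.
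\end{equation}
In case b), \eqref{embed} gives directly $|\cT_Mg|_N\les N^\sigma c_M\sum_{N'\in I}|g|_{N'}$.

\medskip

{\em Step 3. (summation)} In case a), $M^\sigma c_M\les M^{1+\lambda}$ and $1+\lambda>0$. Summing \eqref{step1} and \eqref{step2} over $M$, we get
\[
N^{a-1-\lambda}|\cT g|_N\les\sum_{N'}\min\big\{(N/N')^a,(N/N')^{a+\vartheta}\big\}\,N'^{\,a}|g|_{N'}.
\]
Since $a<0<a+\vartheta$, this is a convolution on the dyadic scales with a summable sequence, and a) follows.

In case b), the two steps give $\|\cT_Mg\|_{(a)}\les M^{\sigma+|a|+1}c_M\|g\|_{(a)}$. This is summable in $M$, because $\sigma+|a|+1\leq d+\frac32<m$.
\end{proof}

\subsection{The key estimate}

For $\psi\in C_c^\infty(\bR^d)$, let $\Psi_t(s)=G_{(t-s)_+}*\psi$, so that $\Psi_0=0$. Fix $0\leq t'<t\leq T$ and put $\Psi=\Psi_t-\Psi_{t'}$. Given radial kernels $k_1,\ldots,k_n\in H^\infty$, let $\Phi_{n+1}=\Psi$, and define
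\begin{align}
\label{def-Phi}
\Phi_i(s)&=1_{\{s<s_i\}}\,G_{s_i-s}*\big(k_i(\cdot-y_i)\,\Phi_{i+1}(s_i)\big),\qquad i=n,\ldots,1,\\
f[k_1,\ldots,k_n;\Psi]&=\int k_1(x-y_1)\,\Phi_2(s_1,x)\,dx.\nonumber
\end{align}
The function $\Phi_i(s)$ is smooth and compactly supported in $x$, and it depends on the variables $(s_j,y_j)_{j\geq i}$. Since $G_0=0$, it is Lipschitz in $s$, and $\Phi_i(T)=0$. A prime denotes the derivative in $s$.

\begin{proposition}
\label{key-prop}
Let $S\subset\{1,\ldots,n\}$ be non-empty, and suppose that $k_i\in C_c^\infty(B_2)$ for $i\in S$. Suppose that $a<0$ and $a-n\lambda_+>-\vartheta$. Then for any $\mu\in[0,1]$,
\[
\big\|f[k_1,\ldots,k_n;\Psi]\big\|_{p,S}\leq\frac{C^n}{(n!)^{1/p}}\,(t-t')^\mu\,\|\psi\|_{(a-1+\mu)}\prod_{i\in S}\|k_i\|_{B^\vartheta}\prod_{i\notin S}\|k_i\|_{H^m}.
\]
The constant $C$ is uniform in $p$, provided that $a$ and $a-n\lambda_+$ stay in a compact subset of $(-\vartheta,0)$.
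\end{proposition}

\begin{proof}
We normalize the kernels to have norm $1$. We view $\Phi_i(s)$ as a function on $\Xi\times\bR^d$ with values in $\sH$. The space $\Xi$ carries the variables $(s_j,y_j)$ with $j\geq i$ and $j\in S$, and $\sH$ is the $L^2$ space of the remaining variables. Let $a_i=a-(n+1-i)\lambda_+$, and
\[
A_i(s)=\|\Phi_i(s)\|_{(a_i)}+\|\Phi_i'(s)\|_{(a_i-1)}.
\]

{\em Step 1. ($i\in S$)} We have $a_i-1\leq a_{i+1}-1-\lambda$. By \eqref{prop-G} and Lemma \ref{mult-lem}.a),
\begin{equation}
\label{hi-step}
A_i(s)^p\les\int_s^T\|\cT\Phi_{i+1}(r)\|_{(a_i-1)}^p\,dr\les\int_s^T\|\Phi_{i+1}(r)\|_{(a_{i+1})}^p\,dr.
\end{equation}

{\em Step 2. ($i\notin S$)} Now the $L^2$ norm in $s_i$ lies inside an $L^p$ norm, and Minkowski's inequality goes in the wrong direction. We use a time derivative instead.

Let $g(r)=\cT\Phi_{i+1}(r)$, with $y_i$ as a Hilbert space variable. For $j=0,1$, the function $h(r)=(\partial^jG_{r-s}*g(r))_{N,\omega}(x)$ vanishes at $r=T$. Hence, for fixed values of all other variables,
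\[
\|h\|_{L^2(s,T)}\leq\sqrt T\int_s^T|\partial_rh(r)|\,dr.
\]
We take norms in the other variables, and apply Minkowski's inequality, \eqref{prop-G} and Lemma \ref{mult-lem}.b). This gives
\begin{equation}
\label{lo-step}
A_i(s)\les\int_s^T\big(\|g(r)\|_{(a_i)}+\|g'(r)\|_{(a_i-1)}\big)dr\les\int_s^TA_{i+1}(r)\,dr.
\end{equation}

{\em Step 3. (iteration)} Let $\delta=t-t'$. By \eqref{prop-G},
\[
\|\Psi(s)_{N,\omega}\|\les N^{-1}\min(1,N\delta)\|\psi_{N,\omega}\|,\qquad
\|\Psi'(s)_{N,\omega}\|\les\big(\min(1,N\delta)+1_{(t',t)}(s)\big)\|\psi_{N,\omega}\|.
\]
So \eqref{hi-step} or \eqref{lo-step} gives $\sup_sA_n(s)\les\delta^\mu\|\psi\|_{(a-1+\mu)}$. In both cases we also have $A_i(s)^p\les\int_s^TA_{i+1}(r)^pdr$. Therefore
\[
A_1(0)\leq C^n(n!)^{-1/p}\,\delta^\mu\|\psi\|_{(a-1+\mu)}.
\]

{\em Step 4. (integration in $x$)} Since $\cF(\partial_\tau G_\tau)(0)=1$, the kernel $f$ equals $-\int\Phi_1'(0,x)\,dx$. Choose $j\in S$. By finite speed of propagation, $\Phi_1'(0)$ is supported in $\{|x-y_j|\leq T+2\}$. Hence
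\[
f=-\langle\Phi_1'(0),\zeta(\cdot-y_j)\rangle,
\]
where $\zeta\in C_c^\infty$ is a fixed function equal to $1$ on $B_{T+3}$. The Littlewood--Paley pieces of $\zeta$ decay faster than any power of $N$ in every Lebesgue norm. For fixed values of the variables in $\Xi$ (which include $y_j$), H\"older's inequality and \eqref{embed} then give $\|f\|_{\sH}\les\|\Phi_1'(0)\|_{(a_1-1)}$. Taking the $L^p(\Xi)$ norm, we obtain $\|f\|_{p,S}\les A_1(0)$.
\end{proof}

\subsection{Regularized equations}

For radial kernels $k_1,\ldots,k_n\in L^2$, let $f_n(\cdot;t,x)$ be the function whose Fourier transform in $(y_1,\ldots,y_n)$ is
\[
1_{\{s_1<\cdots<s_n<t\}}\,e^{-i\eta_n\cdot x}\prod_{i=1}^n\cF k_i(\xi_i)\,\cF G_{s_{i+1}-s_i}(\eta_i),\qquad s_{n+1}=t.
\]
Since $|\cF G_\tau|\leq\tau$, we have
\begin{equation}
\label{L2-point}
\|f_n(\cdot;t,x)\|_{L^2}\leq C^n(n!)^{-1/2}\prod_{i=1}^n\|k_i\|_{L^2}.
\end{equation}
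For kernels in $H^\infty$, taking Fourier transforms in \eqref{def-Phi} shows that $\int f_n(\cdot;t,x)\psi(x)dx=f[k_1,\ldots,k_n;\Psi_t]$. With $k_1=\cdots=k_n=k$, we define
\[
U^k(t,x)=1+\sum_{n\geq1}J_n\big(f_n(\cdot;t,x)\big).
\]
This field is adapted, $L^2(\Omega)$-continuous, and commutes with spatial shifts of $\Pi$. For $k\in H^\infty$, the recursion \eqref{def-Phi} shows that $U^k$ satisfies Definition \ref{def-sol} with $\k$ replaced by $k$.

We have $|\cF G_\tau-\cF G_{\tau'}|\leq|\tau-\tau'|$. Plancherel's theorem therefore gives
\begin{equation}
\label{L2-avg}
\big\|f[k,\ldots,k;\Psi_t-\Psi_{t'}]\big\|_{L^2}^2\leq\frac{C^n}{n!}(t-t')^2\iint\psi(x)\psi(x')\big((k*k)(x-x')\big)^ndx\,dx'.
\end{equation}
By approximation, this holds for all bounded $\psi$ with compact support. Since $0\leq\kf\leq\k$ and $\kf\in L^2$, we have $0\leq\kf*\kf\les(1+|x|)^{-\beta}$. Consequently, for $|\psi|\leq1_{B_R}$ and $R\geq1$,
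\begin{equation}
\label{U-bound}
\big\|\langle U^{\kf}(t)-U^{\kf}(t'),\psi\rangle\big\|_2\les(t-t')R^{d-\beta/2}.
\end{equation}

For a radial $k\in H^\infty$ and $\e\in(0,1)$, let $u^k_\e=U^{(\ks+k)*\rho_\e}$. The choice $k=\kf$ gives the solution with mollified noise. The other choices will be used to cut off the tail of $\k$.

\begin{proposition}
\label{w-prop}
a) If $p\in[p_0,2]$ and $p<p_*$, then $u_\e^k(t,x)$ converges in $L^p(\Omega)$ as $\e\to0$, uniformly on $[0,T]\times\bR^d$, to a predictable field $u^k(t,x)$.

\smallskip
\noindent Let $w^k=u^k-U^k$. The next bounds are uniform for $t\leq T$ and for $k,\tilde k$ in bounded subsets of $H^m$.
\smallskip

b) If $\psi$ is bounded with compact support, then
\[
\|\langle w^k(t),\psi\rangle\|_{\bar p}\les\|\psi\|_{L^{\bar p}},\qquad
\|\langle w^k(t)-w^{\tilde k}(t),\psi\rangle\|_{\bar p}\les\|k-\tilde k\|_{H^m}\|\psi\|_{L^{\bar p}}.
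\]

c) There is $\mu>1/\bar p$ such that $\|\langle w^k(t)-w^k(t'),1_{B_R}\rangle\|_{\bar p}\les|t-t'|^\mu R^{d/\bar p}$ for $R\geq1$.

d) If $\beta>2$, then $\|\langle w^k(t),1_{B_R}\rangle\|_{p_*}\les R^{d/p_*}e^{-c\Lambda(R)}$ for large $R$.
\end{proposition}

\begin{proof}
By multilinearity,
\begin{equation}
\label{expand}
u^k_\e-U^{k*\rho_\e}=\sum_{n\geq1}\sum_{S\neq\emptyset}J_n(f^\e_{n,S}),
\end{equation}
where $f^\e_{n,S}$ is built with $k_i=\ks*\rho_\e$ for $i\in S$ and $k_i=k*\rho_\e$ for $i\notin S$. We estimate each term by Lemma \ref{mixed-lem} and Proposition \ref{key-prop}. The factor $(n!)^{-1/p}$ makes the series converge. Differences of two such series are handled by changing one kernel at a time.

\medskip

a) Choose $\vartheta<\theta$ with $\lambda=\lambda(\vartheta,p)<0$, and then $a\in(-\vartheta,0)$ with $a+\vartheta+\lambda<0$. By \eqref{embed}, $|\rho_\delta(\cdot-x)|_N\les N^{\sigma+d-d/p}=N^{1+\vartheta+\lambda}$. So $\|\rho_\delta(\cdot-x)\|_{(a-1)}$ is bounded uniformly in $\delta$ and $x$. Letting $\delta\to0$, we see that the bounds for the terms of \eqref{expand} hold pointwise in $x$.

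As $\e\to0$, we have $k*\rho_\e\to k$ in $H^m$. We also have $\ks*\rho_\e\to\ks$ in $B^\vartheta$, since
\[
\|P_M(\ks-\ks*\rho_\e)\|_{L^1}\les\min(1,\e M)M^{-\theta}.
\]
Hence \eqref{expand} is uniformly Cauchy in $L^p(\Omega)$. Moreover, $U^{k*\rho_\e}\to U^k$ by \eqref{L2-point}. The limit $u^k$ is adapted and $L^p(\Omega)$-continuous, so it has a predictable modification.

\medskip

For the other parts we take $\vartheta=\theta$. Since $\beta<3$, we may fix $a$ with
\[
-\theta<a<\min\Big(0,\frac{3-d}{2}\Big).
\]
Then $a-1+\sigma\leq a+\frac{d-3}2<0$. By \eqref{embed}, $\|\psi\|_{(a-1)}\les\|\psi\|_{L^p}$, uniformly in $p$. It is enough to prove each bound for \eqref{expand} and for mollifications of $\psi$, and then to apply Fatou's lemma.

\medskip

b) Take $p=\bar p$, so that $\lambda\leq0$, and take $\mu=0$, $t'=0$.

\medskip

c) Again let $p=\bar p$. We have $\|1_{B_R}-1_{B_R}(\cdot-y)\|_{L^p}^p\les R^{d-1}|y|$, so $|1_{B_R}|_N\les N^{\sigma-1/p}R^{d/p}$. Thus $\|1_{B_R}\|_{(a-1+\mu)}\les R^{d/p}$ whenever $a-1+\sigma+\mu<1/p$. This holds for some $\mu\in(1/p,1]$.

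\medskip

d) Let $\delta_0=(a+\theta)/2$ and $n_0=\lceil(\log R/\log\log R)^{1/2}\rceil$. Define $q$ by $1/q=1/p_*-\delta_0/n_0$. For large $R$, we have $q\in(p_*,2]$ and $\lambda(\theta,q)=\delta_0/n_0$.

For $n\leq n_0$, we have $a-n\lambda(\theta,q)\geq a-\delta_0>-\theta$, so Proposition \ref{key-prop} applies with $p=q$. These terms contribute $O(R^{d/q})=O(R^{d/p_*}R^{-d\delta_0/n_0})$. For $n>n_0$, we apply the proposition with $p=p_*$. These terms contribute $O(R^{d/p_*}C^{n_0}(n_0!)^{-1/p_*})$. It remains to note that $(\log R)/n_0$ and $n_0\log n_0$ are both of order $\Lambda(R)$.
\end{proof}

\section{Lower bounds for the moments}
\label{sec-lower}

In this section, $2<\beta<d$, so $d\geq3$. We fix $t>0$, and constants may depend on $t$.

\begin{proposition}
\label{lower-prop}
Let $u$ be a solution of \eqref{HAM}, and let $q\in(1,2]$.

a) If $q>p_*$, then $\|F_R(t)\|_q=\infty$ for every $R>0$.

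b) There is $C$, depending on $q$, such that for all large $b$ and every cube $Q$ of side $b$,
\[
\|\langle u(t)-1,1_Q\rangle\|_q\geq b^{d/p_*}e^{-C\Lambda(b)}.
\]
\end{proposition}

\begin{proof}
Let $A$ be a ball or a cube. Let $V$ be the number of unit cubes $j+[0,1)^d$, $j\in\bZ^d$, within distance $t+2$ of $A$. Choose $c_0\leq\min(1,1/t)$ such that $\cF\rho\geq1/2$ on $B_{c_0}$, and put
\[
I(A)=\int_{|\eta|\leq c_0}|\cF1_A(\eta)|^2d\eta.
\]
Let $n\geq2$, and let $N\geq\max(1,4n/t)$ be a real number with $N^{n-1}\geq V$. With $1/q+1/q'=1$, we will show that
\begin{equation}
\label{lower-main}
\|\langle u(t)-1,1_A\rangle\|_q\geq(Cn)^{-Cn}\,I(A)\,V^{-1/q'}\,N^{(n-1)(1/p_*-1/q)-\theta}.
\end{equation}

{\em Step 1. (the test variable)} Put $s_0=0$, $s_{n+1}=t$ and $\tau_i=s_{i+1}-s_i$. Let $D$ be the set of $(s_1,\ldots,s_n)$ such that $\frac{t}{4n}\leq\tau_i\leq\frac{t}{2n}$ for $0\leq i<n$. Then $D$ has volume $(t/4n)^n$, and $\tau_n\geq t/2$ on $D$. Define
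\[
K_\tau=N^{-(d-1)/2}\,G_\tau*\rho_{1/N}*\rho_{1/N},\qquad W_\tau=G_\tau*\rho*\rho*1_A,
\]
\[
h(s,y)=1_D(s)\,W_{\tau_n}(y_n)\prod_{i=1}^{n-1}K_{\tau_i}(y_{i+1}-y_i).
\]
Let $g(z)={\rm sgn}(z)1_{\{|z|>z_0\}}$, where $z_0>0$ is so small that $\int zg(z)\nu(dz)>0$. Our test variable is $Z=\widehat J_n\big(h\prod_ig(z_i)\big)$.

\medskip

{\em Step 2. (correlation with the solution)} The Fourier transform of $h$ in $y$ is
\[
1_D(s)\,\cF W_{\tau_n}(\eta_n)\prod_{i<n}\cF K_{\tau_i}(\eta_i).
\]
By Lemma \ref{pair-lem}, $\bE[Z\langle u(t)-1,1_A\rangle]$ is equal to $c^nN^{-(n-1)(d-1)/2}$ times
\[
\int_Dds\int_{\bR^{dn}}d\eta\ \big|\cF G_{\tau_n}(\eta_n)\,\cF\rho(\eta_n)\,\cF1_A(\eta_n)\big|^2\prod_{i<n}\big|\cF G_{\tau_i}(\eta_i)\,\cF\rho(\eta_i/N)\big|^2\prod_{i\leq n}|\xi_i|^{-\theta}.
\]
The integrand is non-negative. We restrict the integral to $|\eta_n|\leq c_0$ and $c_0N/2\leq|\eta_i|\leq c_0N$ for $i<n$. On this set, $|\xi_i|\leq2N$ and $\cF G_{\tau_n}(\eta_n)\geq c$. Since $N\tau_i\geq1$, the integral of $|\cF G_{\tau_i}|^2$ over the annulus is at least $cN^{d-2}$. Using $\frac{d-3}{2}-\theta=\frac1{p_*}-1$, we obtain
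\begin{equation}
\label{corr}
\bE\big[Z\langle u(t)-1,1_A\rangle\big]\geq(c/n)^n\,I(A)\,N^{(n-1)(1/p_*-1)-\theta}.
\end{equation}

{\em Step 3. (size of the test variable)} We have $|W_\tau|\leq C$. By Lemma \ref{disp-lem}, $\|K_\tau\|_{L^\infty}\les\tau^{-(d-1)/2}$. By Plancherel's theorem, $\|K_\tau\|_{L^2}^2\les1/N$, since $d\geq3$. So for $r\in\{2,q'\}$ we have $\|K_{\tau_i}\|_{L^r}^r\leq Cn^C/N$ on $D$.

Write $Z=\sum_jZ_j$, where $Z_j$ is obtained by restricting $y_n$ to $j+[0,1)^d$. At most $V$ of the $Z_j$ are non-zero. On the support of $h$, we have $|y_i-y_n|\leq t/2+2n/N\leq t$ for all $i$. So $Z_j$ depends only on the noise within distance $t+\sqrt d$ of $j$, and \eqref{local-Lr} gives
\[
\|Z_j\|_r^r\leq(Cn)^{Cn}N^{-(n-1)}.
\]
The $Z_j$ are centered, and they split into $O(1)$ families of independent variables. By Rosenthal's inequality and the condition $VN^{-(n-1)}\leq1$,
\[
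\|Z\|_{q'}\leq(Cn)^{Cn}\big(VN^{-(n-1)}\big)^{1/q'}.
\]
Together with \eqref{corr} and H\"older's inequality, this proves \eqref{lower-main}.

\medskip

{\em Step 4. (conclusion)} For a), take $A=B_R$. Fix $n$ with $(n-1)(1/p_*-1/q)>\theta$, and let $N\to\infty$.

For b), take $A=Q$, so that $V\asymp b^d$ and $I(Q)\asymp b^d$. Choose
\[
n=1+\lceil(\log b/\log\log b)^{1/2}\rceil,\qquad N=V^{1/(n-1)}.
\]
Then $\log N$ and $n\log n$ are of order $\Lambda(b)$. In particular, $N\geq\max(1,4n/t)$ for large $b$. The right-hand side of \eqref{lower-main} is at least $(Cn)^{-Cn}b^{d/p_*}N^{-\theta}$, and b) follows.
\end{proof}

\section{Proofs of the main results}
\label{sec-proofs}

When $\beta<3$, we write $u=u^{\kf}$, $u_\e=u^{\kf}_\e$, $U=U^{\kf}$ and $w=w^{\kf}$. Thus $u=U+w$.

\subsection{Existence and critical moment}

We prove Theorem \ref{exist-th}.

\medskip

a) Let $p\in[p_0,2]$ with $p<p_*$. By Proposition \ref{w-prop}.a), $u_\e\to u$ in $L^p(\Omega)$ uniformly. It remains to pass to the limit in the equation
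\[
\langle u_\e(t)-1,\psi\rangle=\iint(H_1^\e+H_2^\e)\,dL.
\]
Here $H_1^\e$ and $H_2^\e$ are defined like $H$ in Definition \ref{def-sol}, with $u_\e$ in place of $u$, and with kernels $\ks*\rho_\e$ and $\kf*\rho_\e$ respectively. Let $H_1$ and $H_2$ be defined in the same way from $u$, $\ks$ and $\kf$.

Since $\ks*\rho_\e\to\ks$ in $L^1$, Minkowski's and Young's inequalities give $H_1^\e\to H_1$ in $L^p(\Omega\times[0,t]\times\bR^d)$. Next,
\[
H_2^\e(s,y)=\sum_{n\geq1}J_{n-1}\Big(f[\k*\rho_\e,\ldots,\k*\rho_\e,\kf*\rho_\e;\Psi_t](\cdot,s,y)\Big).
\]
We expand this as in \eqref{expand} and apply Lemma \ref{mixed-lem} with $\sH=L^2(ds\,dy)$. We use Proposition \ref{key-prop} for the terms with $S\neq\emptyset$, and \eqref{L2-point} for the others. As in the proof of Proposition \ref{w-prop}.a), we find that $H_2^\e$ is Cauchy in $L^p(\Omega;L^2(ds\,dy))$. Its limit is $H_2$, because $H_2^\e(s,y)\to H_2(s,y)$ in $L^p(\Omega)$ for each $(s,y)$. Thus $H_1+H_2\in\cL^p$, and by \eqref{BJ}, $u$ is a solution.

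If $\tilde u$ is another solution, then by Lemma \ref{pair-lem}, $\langle u(t)-\tilde u(t),\psi\rangle$ is orthogonal to all admissible multiple integrals. It belongs to $L^r(\Omega)$ for some $r>1$, so it vanishes by Lemma \ref{dense-lem}.

\medskip

b) By Proposition \ref{w-prop}.b) and \eqref{U-bound}, $F_R(t)\in L^{p_*}(\Omega)$. Higher moments are infinite by Proposition \ref{lower-prop}.a).

\medskip

c) If $\beta\geq3$, then $p_*\leq1$. A solution would satisfy $\|F_1(1)\|_p<\infty$ for some $p\in(1,2]$, which contradicts Proposition \ref{lower-prop}.a). \qed

\subsection{Gaussian fluctuations}

We prove Theorem \ref{CLT-th}. Let $h_{R,t}(s,y)=1_{\{s<t\}}(\kf*G_{t-s}*1_{B_R})(y)$. Then
\[
F_R(t)=J_1(h_{R,t})+E_R(t)+\langle w(t),1_{B_R}\rangle,
\]
where $E_R(t)$ is the sum of the terms of order $n\geq2$ in $\langle U(t),1_{B_R}\rangle$.

\medskip

{\em Step 1. (the remainders)} By \eqref{L2-avg}, for $R\geq2$,
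\begin{equation}
\label{ER}
\|E_R(t)\|_2^2\les\int_{B_R}\int_{B_R}\frac{dx\,dx'}{(1+|x-x'|)^{2\beta}}\les R^{2d-\beta}\,R^{-\min(\beta,d-\beta)}\log R.
\end{equation}
If $\beta\leq2$, Proposition \ref{w-prop}.b) gives $\|\langle w(t),1_{B_R}\rangle\|_2\les R^{d/2}=R^{d-\beta/2}R^{-\theta}$. If $\beta>2$, we use Proposition \ref{w-prop}.d) and the identity
\begin{equation}
\label{threshold}
\Big(d-\frac\beta2\Big)-\frac d{p_*}=\frac{(d+1)(\beta_c-\beta)}{2}.
\end{equation}
So for all $\beta\leq\beta_c$, including $\beta=\beta_c$, both remainders are $o(R^{d-\beta/2})$ in $L^{\bar p}(\Omega)$.

\medskip

{\em Step 2. (the first chaos)} Since $\|\ks\|_{B^\theta}<\infty$, we have $|\cF\ks(\xi)|\les(1+|\xi|)^{-\theta}$. Hence $|\xi|^\theta\cF\kf(\xi)$ is bounded, and it tends to $1$ as $\xi\to0$. By Plancherel's theorem and scaling, $R^{\beta-2d}\,\bE[J_1(h_{R,t})J_1(h_{R,t'})]$ equals
\[
\frac{m_2}{(2\pi)^d}\int_0^{t\wedge t'}\!\!\int_{\bR^d}\big|R^{-\theta}\cF\kf(\xi/R)\big|^2\,\cF G_{t-s}(\xi/R)\,\cF G_{t'-s}(\xi/R)\,|\cF1_{B_1}(\xi)|^2\,d\xi\,ds.
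\]
By dominated convergence, this tends to $K(t,t')$. By the Cauchy--Schwarz inequality on the Fourier side,
\[
\|h_{R,t}\|_{L^\infty}\les\|\kf\|_{L^2}R^{d/2}=o(R^{d-\beta/2}).
\]
Let $h$ be a fixed linear combination of the functions $R^{\beta/2-d}h_{R,t_j}$. Then $\|h\|_{L^\infty}\to0$, and $m_2\|h\|_{L^2}^2$ converges to the variance $v$ of the same combination of the $\cG(t_j)$. Since $m_2<\infty$,
\[
\log\bE\,e^{iJ_1(h)}=\iiint\big(e^{izh(s,y)}-1-izh(s,y)\big)\nu(dz)\,ds\,dy\to-\frac v2.
\]
With Step 1, this proves the convergence of the finite-dimensional distributions.

\medskip

{\em Step 3. (tightness)} We have $d/\bar p\leq d-\beta/2$. By \eqref{U-bound} and Proposition \ref{w-prop}.c),
\[
\|F_R(t)-F_R(t')\|_{\bar p}\les R^{d-\beta/2}|t-t'|^\mu\qquad\mbox{for $R\geq1$},
\]
with $\mu\bar p>1$. Since $F_R(0)=0$, Kolmogorov's criterion gives a continuous modification and tightness in $C[0,T]$. This proves a).

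\medskip

{\em Step 4. (the rate)} Let $s_R=\|J_1(h_{R,t})\|_2$. By Corollary 3.4 of \cite{PSTU}, the Wasserstein distance between $J_1(h_{R,t})/s_R$ and $N(0,1)$ is at most
\[
m_3\,s_R^{-3}\|h_{R,t}\|_{L^3}^3\les\|h_{R,t}\|_{L^\infty}/s_R\les R^{-\theta}.
\]
The remainders add at most their $L^1(\Omega)$ norms divided by $s_R$. Part b) follows from \eqref{ER}, \eqref{threshold} and the other bounds in Step 1. \qed

\subsection{Non-Gaussian fluctuations}

We prove Theorem \ref{nonG-th}. Here $\beta_c<\beta<3$, and we write $p=p_*=\bar p<2$. By \eqref{threshold}, $d/p>d-\beta/2$.

We first approximate the integral of $u$ by a sum of independent variables. Let $\ell=R^{1/4}$ and $k_\ell=\kf\,\chi(\cdot/\ell)$. For $R^{1/2}\leq b\leq R$, $j\in\bZ^d$ and a Borel set $A$, define
\[
Q_j=bj+[0,b-R^{1/3}]^d,\qquad X_j(A)=\langle w^{k_\ell}(t),1_{Q_j\cap A}\rangle,\qquad X_j=X_j(\bR^d).
\]

\begin{lemma}
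\label{block-lem}
For large $R$, the variables $X_j(A)$, $j\in\bZ^d$, are independent and centered, and the $X_j$ are identically distributed. There is $c_1>0$ such that for each fixed $\Gamma\geq1$, uniformly in $b$ and in $A\subset B_{\Gamma R}$,
\[
\Big\|\langle u(t)-1,1_A\rangle-\sum_jX_j(A)\Big\|_p\les R^{d/p-c_1}.
\]
\end{lemma}

\begin{proof}
The kernels used to construct $w^{k_\ell}$ are supported in $B_{\ell+1}$. By finite speed of propagation, $w^{k_\ell}(t,x)$ depends only on the noise within distance $t+\ell+1$ of $x$. Distinct cubes are at distance at least $R^{1/3}$, and the field commutes with shifts. This gives the first statement.

The difference in the second statement is equal to
\[
\langle U(t)-1,1_A\rangle+\langle w(t)-w^{k_\ell}(t),1_A\rangle+\langle w^{k_\ell}(t),1_{A\setminus\bigcup_jQ_j}\rangle.
\]
We have $\|\kf-k_\ell\|_{H^m}\les\ell^{-\beta/2}$, and $A\setminus\bigcup_jQ_j$ has volume $O(R^{d-1/6})$. By \eqref{U-bound} and Proposition \ref{w-prop}.b), the three terms have $L^p(\Omega)$ norms $O(R^{d-\beta/2})$, $O(R^{d/p-\beta/8})$ and $O(R^{(d-1/6)/p})$.
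\end{proof}

{\em Proof of Theorem \ref{nonG-th}.a).} The first claim follows from \eqref{U-bound}, Proposition \ref{w-prop}.d) and Markov's inequality, after decreasing $c$.

For the second claim, write $\Lambda=\Lambda(R)$ and take $b=Re^{-\Gamma_0\Lambda}$, where the constant $\Gamma_0$ will be chosen below. Fix $q\in(1,p)$. We apply Proposition \ref{lower-prop}.b) to $Q_0$, and Lemma \ref{block-lem} with $A=Q_0$. We also apply Proposition \ref{w-prop}.b). For large $R$, we get
\[
\|X_0\|_q\geq2\delta_R,\qquad\|X_0\|_p\les b^{d/p},\qquad\mbox{where}\quad\delta_R=b^{d/p}e^{-C_1\Lambda},
\]
and $C_1$ does not depend on $\Gamma_0$.

Let $Y=X_0-X_0'$, where $X_0'$ is an independent copy of $X_0$. By Jensen's inequality, $\|Y\|_q\geq\|X_0\|_q$. H\"older's inequality then gives
\[
(2\delta_R)^q\leq\bE|Y|^q\leq\delta_R^q+\|Y\|_p^q\,\bP(|Y|>\delta_R)^{1-q/p}.
\]
Hence $\bP(|Y|>\delta_R)\geq e^{-C_2\Lambda}$, with $C_2$ independent of $\Gamma_0$.

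Let $\mathcal Q(X)=\sup_x\bP(x\leq X\leq x+\delta_R)$. Then $\bP(|Y|>\delta_R)\leq2(1-\mathcal Q(X_0))$. At least $ce^{d\Gamma_0\Lambda}$ of the cubes $Q_j$ lie inside $B_R$. By the Kolmogorov--Rogozin inequality (Chapter 2 of \cite{petrov}),
\[
\mathcal Q\Big(\sum_jX_j(B_R)\Big)\les\Big(\sum_j\big(1-\mathcal Q(X_j(B_R))\big)\Big)^{-1/2}\les e^{-(d\Gamma_0-C_2)\Lambda/2}.
\]
This tends to $0$ if we choose $\Gamma_0>C_2/d$. Since $R^{d/p-c_1}=o(\delta_R)$, Lemma \ref{block-lem} gives $\sup_x\bP(|F_R(t)-x|\leq\delta_R/4)\to0$. This is the second claim. \qed

\medskip

{\em Proof of Theorem \ref{nonG-th}.b).} Suppose that $(F_R(t)-c_R)/a_R\stackrel{d}{\to}Y$, where $Y$ is non-degenerate. The first claim of a) gives $a_R\les R^{d/p}$. The second claim and tightness give $a_R\geq R^{d/p}e^{-C\Lambda(R)}/C$. Hence
\begin{equation}
\label{aR}
\frac{\log a_R}{\log R}\to\frac dp.
\end{equation}

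Fix an integer $n\geq2$, and let $\Gamma=n^{1/d}$ and $b=R^{1/2}$. Let $\mathcal I$ and $\mathcal I'$ be the sets of $j$ such that $Q_j\subset B_R$ and $Q_j\subset B_{\Gamma R}$ respectively. The cubes meeting the boundary of either ball have total volume $O(R^{d-1/2})$. By Lemma \ref{block-lem}, Proposition \ref{w-prop}.b) and \eqref{aR},
\[
F_R(t)=\sum_{j\in\mathcal I}X_j+o(a_R),\qquad F_{\Gamma R}(t)=\sum_{j\in\mathcal I'}X_j+o(a_R)\qquad\mbox{in $L^p(\Omega)$}.
\]
Moreover, $|\#\mathcal I'-n\,\#\mathcal I|\,b^d\les R^{d-1/2}$. By Proposition \ref{w-prop}.b), adding or removing this number of terms changes the second sum by $o(a_R)$. Since the $X_j$ are i.i.d., it follows that
\[
\frac{F_{\Gamma R}(t)-nc_R}{a_R}\stackrel{d}{\to}Y_1+\cdots+Y_n,
\]
where the $Y_i$ are independent copies of $Y$.

By the convergence of types theorem, $a_{\Gamma R}/a_R$ tends to some $\gamma_n>0$, and $Y_1+\cdots+Y_n$ has the law of $\gamma_nY$ plus a constant. This holds for every $n$. So $Y$ is stable with some index $\alpha\in(0,2]$, and $\gamma_n=n^{1/\alpha}$. Along the sequence $R=\Gamma^j$, we get $\log a_R/\log R\to d/\alpha$. By \eqref{aR}, $\alpha=p$. \qed

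\appendix

\section{Auxiliary results on multiple Poisson integrals}
\label{appA}

We call a multiple integral $Z=\widehat J_n\big(h\prod_ig_i(z_i)\big)$ {\em admissible} if the following two conditions hold:
\begin{itemize}
\item each $g_i$ is bounded and vanishes near $0$;
\item $h(s,y)$ is measurable, has bounded support in $\{s_1<\cdots<s_n\}$, and has bounded derivatives of all orders in $y$.
\end{itemize}
Constants are admissible, with $n=0$. By \eqref{local-Lr}, admissible integrals have moments of all orders.

\begin{lemma}
\label{pair-lem}
Let $u$ be a solution of \eqref{HAM}, and let $t>0$. For a.e.\ $x$, we have $\bE u(t,x)=1$. If $Z$ is admissible of order $n\geq1$, then for a.e.\ $x$,
\[
\bE[u(t,x)Z]=\prod_{i=1}^n\int zg_i(z)\nu(dz)\int_{s_n<t}ds\int_{\bR^{dn}}\frac{d\xi}{(2\pi)^{dn}}\,e^{i\eta_n\cdot x}\,\cF h(s,\xi)\prod_{i=1}^n|\xi_i|^{-\theta}\,\cF G_{s_{i+1}-s_i}(\eta_i),
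\]
where $s_{n+1}=t$ and $\cF h$ is the Fourier transform in $y$.
\end{lemma}

\begin{proof}
The first statement holds because integrals of processes in $\cL^p$ are centered. For the second, write $Z=\int Z'(s,y)g_n(z)\,d\widehat\Pi$, where $Z'(s,y)$ is admissible of order $n-1$. For $H\in\cL^p$,
\[
\bE\Big[Z\iint H\,dL\Big]=\int zg_n(z)\nu(dz)\iint\bE[H(s,y)Z'(s,y)]\,ds\,dy.
\]
For square-integrable $H$, this is the It\^o isometry. It extends to $\cL^p$ by \eqref{BJ}, since $Z'$ has bounded support and bounded moments.

We take for $H$ the process in Definition \ref{def-sol}, and we use the induction hypothesis for $\bE[u(s,x)Z'(s,y)]$. The integral in $y$ against $\k(x-y)$ produces the factor $e^{i\xi_n\cdot x}|\xi_n|^{-\theta}$. The integral in $x$ against $G_{t-s}*\psi$ produces $\cF G_{t-s}(\eta_n)\int e^{i\eta_n\cdot x}\psi(x)dx$. All integrals converge absolutely, since $\theta<d$. As $\psi$ is arbitrary, the formula follows.
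\end{proof}

\begin{lemma}
\label{dense-lem}
For $2\leq r<\infty$, the admissible integrals span a dense subspace of $L^r(\Omega,\sigma(\Pi),\bP)$.
\end{lemma}

\begin{proof}
Let $E_1,\ldots,E_k$ be disjoint sets, each the product of a bounded subset of $\bR_+\times\bR^d$ and a subset of $\bR_0$ bounded away from $0$. A polynomial in $\Pi(E_1),\ldots,\Pi(E_k)$ is a finite linear combination of iterated integrals of products of the indicators $1_{E_i}$. By \eqref{local-Lr} and mollification in $y$, it lies in the closed span of the admissible integrals. Poisson variables have exponential moments, so these polynomials are dense in $L^r$ of the $\sigma$-field that they generate. The lemma follows by martingale convergence.
\end{proof}

\section{Inequalities for the wave propagator}
\label{appB}

The first estimate is due to \cite{SSS91}; see also Section IX.4 of \cite{stein93}.

\begin{lemma}
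\label{SSS-lem}
One can choose the multipliers $\chi_{N,\omega}$, and multipliers $\tilde\chi_{N,\omega}$ equal to $1$ on their supports, with the following properties. For each $N$, the supports of the $\tilde\chi_{N,\omega}$ overlap at most $C$ times. The inverse Fourier transforms of
\[
\chi_{N,\omega},\qquad\tilde\chi_{N,\omega},\qquad N^{1-j}\,\tilde\chi_{N,\omega}\,\partial_\tau^j\cF G_\tau\quad(j=0,1,2,\ \ 0\leq\tau\leq T)
\]
are bounded in $L^1(\bR^d)$, uniformly in $N$, $\omega$ and $\tau$.
\end{lemma}

We recall the reason. For $N\geq2$, the multipliers live in a box of size $O(N)$ in the direction $\omega$ and $O(N^{1/2})$ in the orthogonal directions. Each derivative gains a factor $N^{-1}$, respectively $N^{-1/2}$. On the support, the same holds for $e^{\pm i\tau(|\xi|-\omega\cdot\xi)}$, while the factor $e^{\pm i\tau\omega\cdot\xi}$ only translates the kernel. After rescaling the box to unit size, one is left with a bounded family in $C_c^\infty$.

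\begin{lemma}
\label{disp-lem}
If $d\geq2$, then $\|G_\tau*\rho_{1/N}*\rho_{1/N}\|_{L^\infty}\les(N/\tau)^{(d-1)/2}$ for all $N,\tau>0$.
\end{lemma}

\begin{proof}
The dispersive estimate (Chapter 8 of \cite{BCD}) states that
\[
\|G_\tau*\phi\|_{L^\infty}\les(M/\tau)^{(d-1)/2}\|\phi\|_{L^1}
\]
if $\cF\phi$ is supported in $\{M/2\leq|\xi|\leq2M\}$. We apply it to the dyadic pieces of $\rho_{1/N}*\rho_{1/N}$, for all $M\in2^{\bZ}$. Their $L^1$ norms are $O(\min(1,(N/M)^d))$, and summing over $M$ gives the result.
\end{proof}

\end{document}
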